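\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Hyp}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=3pt,topsep=5pt,leftmargin=*}
\begin{document}

\title{A Note on the Thinning Theorem of Fang and Wang:\\ the Optimal Order via Hypercontractivity}
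\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang and Wang recently showed that a $q$-spread random set, with each point kept independently with probability $t$, is dominated by a product measure of density $tq/(1-t+tq)$. We show that density $1-(1-t)^{Cq}$ suffices, where $C$ is an absolute constant. For all $q$ and $t$, this is optimal up to the value of $C$.
\end{abstract}

\section{Introduction}

Talagrand \cite{talagrand} asked in several ways how close a spread measure must be to a product measure. One answer is the spread lemma, which arose from work on sunflowers and thresholds \cite{alwz,fknp,rao,bcw}. If a $q$-spread measure is carried by sets of size at most $\ell$, then a random set of density $O(q\log(\ell/\eps))$ contains one of these sets with probability at least $1-\eps$. Logarithmic losses of the same kind occur in the Kahn--Kalai theorem \cite{parkpham} and in Pham's sharp selector theorem \cite{pham}. These results find one good set in the support. They do not compare the two laws.

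Comparisons of laws are more recent. Li \cite{li} proved that a $q$-spread set can be covered by two dependent product samples of density $q$, which settles the fractional discrete convexity problem. The integral problem has since been addressed in \cite{openai}. Fang and Wang \cite{fw} adapted Li's kernel to prove Conjecture 7.8 of \cite{talagrand}: after thinning with retention probability $t$, a $q$-spread set is dominated by a single product sample of density
\begin{equation}\label{eq:fw}
p_*=\frac{tq}{1-t+tq}.
\end{equation}
Park and Talagrand \cite{pt} presented a stronger logarithmic inequality at the same density. We know of no smaller density in the literature.

The bound \eqref{eq:fw} deteriorates when few points are deleted. With deletion probability $\delta=1-t\le1/2$ it has order $\min\{1,q/\delta\}$, whereas the spread lemma suggests $q\log(1/\delta)$. This note proves the logarithmic bound. For example, when $\delta=q$ is small, the density drops from about $1/2$ to $O(q\log(1/q))$.

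\subsection{Definitions and the Main Results}

Let $[N]=\{1,\dots,N\}$. For a vector $a$ and a set $I$ of coordinates, write $a^I=\prod_{i\in I}a_i$. A scalar is identified with a constant vector. Let $X_p$ contain each $i$ independently with probability $p_i$, and let $\mu_p$ be its law. Logarithms are natural.

\begin{definition}[Spreadness and thinning]
Let $q\in(0,1]^N$. A random set $J\subseteq[N]$, or its law $\nu$, is \emph{$q$-spread} if $\Pp(I\subseteq J)\le q^I$ for all $I\subseteq[N]$. For $t\in(0,1)$, let $T_t\nu$ be the law of $J\cap X_t$, with $J$ and $X_t$ independent.
\end{definition}

We write $\nu\le_d\nu'$ if samples of the two laws can be coupled so that the first is contained in the second. By Strassen's theorem \cite{strassen}, two laws on a finite partially ordered set admit an ordered coupling if and only if every increasing set has at least as much mass under the second law as under the first.

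\begin{theorem}[Domination at the optimal order]\label{thm:main}
There is an absolute constant $C$ such that, for all $N\ge1$, $t\in(0,1)$, $q\in(0,1]^N$ and all $q$-spread laws $\nu$,
\begin{equation}\label{eq:main}
T_t\nu\le_d\mu_p,\qquad p_i=1-(1-t)^{Cq_i}.
\end{equation}
\end{theorem}

For scalar $q$, let $p(q,t)$ be the least scalar $p$ such that $T_t\nu\le_d\mu_p$ for every $q$-spread law $\nu$ in every dimension.

\begin{corollary}[The optimal density]\label{cor:optimal}
For all $q,t\in(0,1)$,
\[
1-(1-t)^{q/2}\le1-(1-t)^{1/\lceil1/q\rceil}\le p(q,t)\le1-(1-t)^{Cq}.
\]
In particular, $p(q,t)$ is within absolute constant factors of $\min\{1,\,q\log\frac1{1-t}\}$.
\end{corollary}

The inequality of \cite{pt} improves in the same way.

\begin{corollary}[Logarithmic form]\label{cor:log}
In the setting of Theorem~\ref{thm:main}, every nonempty decreasing family $\Acal\subseteq2^{[N]}$ satisfies
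\[
\int\log\Pp(j\cap X_t\in\Acal)\,d\nu(j)\ge\log\mu_p(\Acal).
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains the spread lemma. If $|J|\le\ell$ and $t=1-\eps/\ell$, then $J\cap X_t=J$ with probability at least $1-\eps$, and $p\le Cq\log(\ell/\eps)$. Our proof uses neither the spread lemma nor \cite{openai}.
\end{remark}

The proof improves a coupling repeatedly. We start from a version of the Fang--Wang coupling with several layers, in which a point missed by one layer is caught by a denser one. We then add independent noise to the product sample. By hypercontractivity, the noisy sample is only weakly correlated with the event that given points were missed. A signed polynomial can therefore move most missed points into the lowest layer. An $L^2$ estimate for this step gives a power of $\log(1/\delta)$. That weaker result then supplies the polynomials for an $L^r$ estimate with $r$ close to $1$, whose relative losses are summable.

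\section{The Layered Kernel Argument}\label{sec:kernel}

We realize product sets as $\{i:U_i\le p_i\}$, with $U$ uniform on $(0,1]^N$. A \emph{box} is a product of intervals $(a,b]$, and a \emph{step function} is a finite linear combination of indicators of boxes. An \emph{upper set} is a finite union of boxes in $(0,1]^N$ that is closed under increasing coordinates. Norms of functions refer to Lebesgue measure.

Throughout, put
\[
B=2^{40},\qquad
\tau(x)=\begin{cases}x,&0<x\le1/2,\\1,&x>1/2.\end{cases}
\]
The function $\tau$ is nondecreasing, and
\begin{equation}\label{eq:tau}
\min\{1,x\}\le\tau(x)\le2x,\qquad
\min\{1,\kappa\tau(x)\}\le\tau(\kappa x)\quad(\kappa\ge1).
\end{equation}

\begin{definition}[Layered domination]\label{def:H}
Let $0<\delta\le1/3$ and $\lambda\ge1$. Given a $q$-spread set $J\subseteq[N]$, let $G_1,\dots,G_N$ be independent \emph{labels} in $\{0,1,2,\dots\}$, independent of $J$, with $\Pp(G_i=k)=\delta^k$ for $k\ge1$. Define the thresholds $a_i(k)$ and the \emph{demand vector} $Y$ by
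\[
a_i(k)=\tau(\lambda q_iB^k),\qquad
Y_i=\begin{cases}a_i(G_i),&i\in J,\\1,&i\notin J.\end{cases}
\]
We say that $\Hyp(\delta,\lambda)$ holds if, for every $N$, $q$ and $J$, the vector $Y$ can be coupled with a uniform vector $U$ so that $U\le Y$ coordinatewise.
\end{definition}

Our aim is $\Hyp(\delta,O(\log(1/\delta)))$. The demand vector increases stochastically with $\delta$ and $\lambda$, so $\Hyp(\delta,\lambda)$ is preserved when either parameter increases.

Since $a_i(k)=1$ for large $k$, the vector $Y$ lies in the finite grid $\prod_i\{a_i(k):k\ge0\}$. Let $\bar U$ be $U$ rounded up to this grid. Then $U\le Y$ if and only if $\bar U\le Y$. By Strassen's theorem, the coupling exists if and only if
\begin{equation}\label{eq:upper}
\Pp(Y\in\Dcal)\ge\Pp(U\in\Dcal)\qquad\text{for every upper set }\Dcal.
\end{equation}
A tensor power argument, like those in \cite[Section 3]{li} and \cite[Section 4]{tran}, shows that a weak form of \eqref{eq:upper} is enough.

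\begin{lemma}[Amplification]\label{lem:amplify}
Fix $\delta$ and $\lambda$. Suppose that $\Pp(Y\in\Dcal)\ge1/8$ for all $N,q,J$ and all upper sets $\Dcal$ of volume at least $63/64$. Then $\Hyp(\delta,\lambda)$ holds.
\end{lemma}
\begin{proof}
Suppose that $\Pp(Y\in\Dcal)<c<\Pp(U\in\Dcal)$ for some $N,q,J,\Dcal$. The union of $n$ independent copies of $J$ on disjoint ground sets is $(q,\dots,q)$-spread. Its demand vector consists of $n$ independent copies of $Y$. Consider the upper set on which at least $cn$ of the $n$ blocks lie in $\Dcal$. As $n\to\infty$, its volume tends to $1$, while the probability that it contains the demand vector tends to $0$. This contradicts the hypothesis.
\end{proof}

The starting point of the iteration is the following extension of the kernel of \cite{fw}.

\begin{lemma}[The kernel in one coordinate]\label{lem:kernel}
Let $\delta=2/B$ and $\lambda=3B$. There are step functions $\ell_{i,k}$ on $(0,1]$, vanishing outside $(0,a_i(k)]$, such that
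\[
\int\ell_{i,k}=1,\qquad \E\,\ell_{i,G_i}\equiv1,\qquad \E\|\ell_{i,G_i}\|_2^2\le1/q_i.
\]
\end{lemma}
\begin{proof}
Drop the index $i$, and let $e_k$ be the uniform probability density on $(0,a(k)]$. Put $\ell_0=e_0$ and
\[
\ell_k=\delta^{-k}\bigl(\Pp(G\le k)\,e_k-\Pp(G\le k-1)\,e_{k-1}\bigr)\qquad(k\ge1).
\]
The support and the integral are as stated. The sum $\sum_k\Pp(G=k)\ell_k$ telescopes to $1$, because $e_k\equiv1$ for large $k$.

If $a(0)=1$, then every $\ell_k$ equals $1$ and the norm bound is clear. Otherwise $a(0)=\lambda q\le1/2$. If $k\ge1$ and $a(k-1)<1$, then $e_k$ and $e_{k-1}$ are nonnegative and have squared norms at most $1/(\lambda qB^{k-1})$. Hence
\[
\delta^k\|\ell_k\|_2^2\le\frac{2B}{\lambda q(\delta B)^k}=\frac{2^{1-k}B}{\lambda q}.
\]
For every other $k$ we have $\ell_k=e_0$ or $\ell_k\equiv1$, so $\|\ell_k\|_2^2\le1/(\lambda q)$. Thus $\E\|\ell_G\|_2^2\le(2B+1)/(\lambda q)\le1/q$.
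\end{proof}

\begin{proposition}[The initial coupling]\label{prop:base}
$\Hyp(2/B,3B)$ holds.
\end{proposition}
\begin{proof}
Let $\Dcal$ be an upper set, let $f=1-\one_\Dcal$, and put
\[
L=\int f(u)\prod_{i\in J}\ell_{i,G_i}(u_i)\,du.
\]
The product vanishes unless $u\le Y$. If $Y\notin\Dcal$, then $f(u)=1$ for all $u\le Y$, so $L=1$. Therefore $\Pp(Y\notin\Dcal)\le\E L^2$.

Let $f=\sum_If_I$ be the orthogonal decomposition in which $f_I$ depends only on $u_I$ and has mean zero in each of those variables. Then
\[
L=\sum_{I\subseteq J}L_I,\qquad L_I=\int f_I(u)\prod_{i\in I}\ell_{i,G_i}(u_i)\,du.
\]
The variable $L_I$ depends only on $(G_i)_{i\in I}$. It has mean zero in each of these labels, since $\E\,\ell_{i,G_i}\equiv1$. So the $L_I$ are orthogonal, and they are independent of $J$. Cauchy--Schwarz and Lemma~\ref{lem:kernel} give $\E L_I^2\le\|f_I\|_2^2/q^I$. Hence
\[
\E L^2=\sum_I\Pp(I\subseteq J)\,\E L_I^2\le\sum_I\|f_I\|_2^2=\Pp(U\notin\Dcal),
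\]
which proves \eqref{eq:upper}.
\end{proof}

\section{The hypercontractive inequality and the regular coupling}\label{sec:hyper}

Fix $\eps\in(0,1)$. Given a uniform vector $U$, put $V_i=U_i/(1-\eps)$ if $U_i\le1-\eps$, and otherwise let $V_i$ be a fresh uniform variable. Then
\begin{equation}\label{eq:noise}
V\text{ is uniform on }(0,1]^N,\qquad V\le U/(1-\eps).
\end{equation}
Write $Qg(U)=\E[g(V)\mid U]$. In one coordinate, $Qg(u)=g(u/(1-\eps))$ for $u\le1-\eps$, and $Qg(u)=\int g$ otherwise. In general, $Q$ is the tensor power of this operator.

Call $(r,\theta,\eps)$ \emph{admissible} if $1<r\le2$, $0<\theta,\eps<1$, and
\begin{equation}\label{eq:admissible}
(1-\eps)\,4^{\theta}+\eps\,4^{-(1-\theta)(r-1)/r}\le1.
\end{equation}
Put $r'=r/(1-\theta)$.

Proposition~\ref{prop:hyper} below is a form of global hypercontractivity, an idea due to Keevash, Lifshitz, Long and Minzer \cite{kllm} and sharpened in \cite{klm}. The operator $Q$ is an erasure channel; see \cite{nairwang} for hypercontractivity in the binary case. We need precise constants as $r\to1$ and $\eps\to0$, so we give a direct proof.

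\begin{lemma}[Splitting in one coordinate]\label{lem:one}
Let $(r,\theta,\eps)$ be admissible. For every step function $\phi\ge0$ on $(0,1]$, there is a step function $\chi:(0,1]\to[0,1]$ with
\begin{equation}\label{eq:one}
\|\chi^{1/r}Q\phi\|_{r'}^r+4^\theta\|(1-\chi)^{1/r}Q\phi\|_r^r\le\|\phi\|_r^r.
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity, assume $\int\phi=1$. Put $x_0=4^{1/r'}$, and choose $\chi$ so that $\chi^{1/r}Q\phi=\min\{Q\phi,x_0\}$. Define
\[
\Phi(x)=(1-\theta)\bigl(\min\{x,x_0\}^{r'}-1\bigr)+4^\theta(x^r-x_0^r)_+.
\]
Since $y^{1-\theta}\le1+(1-\theta)(y-1)$ and $\Phi(1)=0$, the left side of \eqref{eq:one} is at most
\[
1+\int\Phi(Q\phi)=1+(1-\eps)\int\Phi(\phi).
\]
It therefore suffices to show that
\[
\Delta(x):=x^r-1-\eps r(x-1)-(1-\eps)\Phi(x)\ge0\qquad(x\ge0).
\]
We have $\Delta(1)=0$. Using $x_0^{r'-r}=4^\theta$, we also have
\[
\Delta'(x)=rx^{r-1}(1-F(x)),\qquad F(x)=(1-\eps)\min\{x,x_0\}^{r'-r}+\eps x^{1-r}.
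\]
On $(0,x_0]$, the function $F$ is convex in $\log x$. Moreover $F(1)=1$, and $F(x_0)\le1$ by \eqref{eq:admissible}. Hence $F\ge1$ on $(0,1]$ and $F\le1$ on $[1,x_0]$. Beyond $x_0$, the function $F$ decreases. So $\Delta$ attains its minimum at $1$.
\end{proof}

For $K\subseteq[N]$, the \emph{$K$-marginal} of a function $f$ is $u_K\mapsto\int f(u)\,du_{[N]\setminus K}$.

\begin{proposition}[Hypercontractivity]\label{prop:hyper}
Let $(r,\theta,\eps)$ be admissible. Let $f:(0,1]^N\to[0,1]$ be a step function whose $K$-marginal is at most $4^{|K|}m$ for every $K\subseteq[N]$. Then every step function $g$ satisfies
\[
\int f\,|Qg|^r\le m^\theta\|g\|_r^r.
\]
\end{proposition}
\begin{proof}
Since $|Qg|\le Q|g|$, assume $g\ge0$. Define mixed norms by $\|g\|_K^r=\int\|g(u_K,\cdot)\|_{r'}^r\,du_K$. We claim that there are step functions $g_K\ge0$, for $K\subseteq[N]$, such that
\begin{equation}\label{eq:split}
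(Qg)^r\le\sum_Kg_K^r,\qquad\sum_K4^{\theta|K|}\|g_K\|_K^r\le\|g\|_r^r.
\end{equation}
This suffices. Indeed, H\"older's inequality in the variables outside $K$, together with $f^{1/\theta}\le f$, gives $\int fg_K^r\le(4^{|K|}m)^\theta\|g_K\|_K^r$.

We prove \eqref{eq:split} by induction on $N$; the case $N=0$ is trivial. For each of the finitely many distinct sections $g^x=g(\cdot,x)$, choose functions $g_K^x$, $K\subseteq[N-1]$, as in \eqref{eq:split}. Define $\tilde g_K(u,\cdot)$ by applying the one-coordinate operator $Q$ to $x\mapsto g_K^x(u)$. As $Q$ is an average, Minkowski's inequality in $\ell^r$ gives $(Qg)^r\le\sum_K\tilde g_K^r$.

Fix $K$ and $u_K$, and put $\phi(x)=\|g_K^x(u_K,\cdot)\|_{r'}$. Minkowski's inequality in $L^{r'}$ gives
\[
\|\tilde g_K(u_K,\cdot,x)\|_{r'}\le Q\phi(x).
\]
Let $\chi=\chi_{K,u_K}(x)$ be given by Lemma~\ref{lem:one}. Only finitely many $\phi$ occur, so we may take $\chi$ to be a step function of $(u_K,x)$. Set
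\[
g_K=\chi^{1/r}\tilde g_K,\qquad g_{K\cup\{N\}}=(1-\chi)^{1/r}\tilde g_K.
\]
The first part of \eqref{eq:split} then holds. Integrating \eqref{eq:one} over $u_K$ gives
\[
\|g_K\|_K^r+4^\theta\|g_{K\cup\{N\}}\|_{K\cup\{N\}}^r\le\int_0^1\|g_K^x\|_K^r\,dx.
\]
Multiply by $4^{\theta|K|}$, sum over $K\subseteq[N-1]$, and use the induction hypothesis to obtain the second part.
\end{proof}

We next choose the coupling in Definition~\ref{def:H} so that Proposition~\ref{prop:hyper} applies to it.

\begin{lemma}[A regular coupling]\label{lem:regular}
Suppose that $\Hyp(\delta,\lambda)$ holds, and fix $N,q,J$. One can couple $(J,G)$ with a uniform vector $U\le Y$ so that the following holds. For every $S\subseteq[N]$ and all integers $k_i\ge1$ $(i\in S)$, the measure
\[
\Pp\bigl(U\in\cdot\,,\ S\subseteq J,\ G_i=k_i\text{ for all }i\in S\bigr)
\]
has a step density $f\le1$ whose $K$-marginal is at most $4^{|K|}m$ for every $K\subseteq[N]$, where
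\[
m=\prod_{i\in S}\frac{2q_i\delta^{k_i}}{a_i(k_i)}.
\]
\end{lemma}
\begin{proof}
Among the couplings $\pi(y,\omega)$ of $Y$ and $\bar U$ with $\bar U\le Y$, choose one that minimizes $\sum_{y,\omega}\pi(y,\omega)^2/\Pp(\bar U=\omega)$. Write $\pi(y\mid\omega)=\pi(y,\omega)/\Pp(\bar U=\omega)$. We claim that
\begin{equation}\label{eq:monotone}
\omega'\le\omega\le y\quad\Longrightarrow\quad\pi(y\mid\omega')\le\pi(y\mid\omega).
\end{equation}
Suppose this fails. Both conditional laws have mass one, so some $y'$ satisfies $\pi(y'\mid\omega)>\pi(y'\mid\omega')$. In particular $y'\ge\omega\ge\omega'$. Move a small equal mass from $(y,\omega')$ to $(y,\omega)$ and from $(y',\omega)$ to $(y',\omega')$. This preserves the marginals and the order constraint. The objective has derivative
\[
2\bigl[\pi(y\mid\omega)-\pi(y\mid\omega')+\pi(y'\mid\omega')-\pi(y'\mid\omega)\bigr]<0,
\]
a contradiction.

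Given $(J,G)$, sample $\bar U$ from its conditional law under $\pi$ given $Y$. Then sample $U$ uniformly from the corresponding grid cell. By \eqref{eq:monotone}, the conditional density of $U$ is nondecreasing on $\prod_i(0,Y_i]$, and it is constant on cells. Its $K$-marginal is therefore largest on the top cell of $\prod_{i\in K}(0,Y_i]$. Consecutive grid values differ by a factor of at least $2$, so this cell has volume at least $\prod_{i\in K}(Y_i/2)$. Thus the conditional $K$-marginal is at most $\prod_{i\in K}(2/Y_i)$.

Since $a_i(0)\ge q_i$, we have $1/Y_i\le1+\one_{\{i\in J\}}/q_i$. It follows that the $(S\cup K)$-marginal of $f$ is at most
\[
\prod_{i\in S}\frac{2\delta^{k_i}}{a_i(k_i)}\cdot2^{|K\setminus S|}\,
\E\Bigl[\one_{\{S\subseteq J\}}\prod_{i\in K\setminus S}\Bigl(1+\frac{\one_{\{i\in J\}}}{q_i}\Bigr)\Bigr]
\le4^{|K\setminus S|}m,
\]
where we expanded the product and used spreadness. Integrating out the coordinates in $S\setminus K$ gives the bound on the $K$-marginal. Finally, $f\le1$ because $U$ is uniform.
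\end{proof}

\section{The signed certificates and the promotion step}\label{sec:certificate}

Let $\Omega$ be a finite set whose elements have integer weights $k_e\ge1$. Fix $\sigma\in(0,1)^\Omega$ and $0<\eta\le1/3$. Let $R\subseteq\Omega$ omit each $e$ independently with probability $\eta^{k_e}$.

\begin{definition}[Certificates]
Let $\Acal\subseteq2^\Omega$ be decreasing, and let $w\in(0,1]^\Omega$. An \emph{$(r,w)$-certificate} for $\Acal$ is a real multilinear polynomial $h(x)=\sum_{I\subseteq\Omega}b_Ix^I$ such that
\begin{enumerate}[label=(C\arabic*)]
\item $0\le1-b_\varnothing\le8(1-\mu_\sigma(\Acal))$;
\item $\sum_I|b_I|^rw^I\le1$;
\item $h(\one_A)=0$ for every $A\subseteq\Omega$ with $\Pp(A\cap R\in\Acal)<1/2$.
\end{enumerate}
\end{definition}

We give two constructions. For $\zeta\in(0,1)^\Omega$, $W\sim\mu_\zeta$ and any family $\Bcal\subseteq2^\Omega$, put
\[
\psi_e(W)=\frac{\one_{\{e\in W\}}}{\zeta_e}-1,\qquad
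c_I(\Bcal,\zeta)=\E\Bigl[\one_\Bcal(W)\prod_{e\in I}\psi_e(W)\Bigr].
\]
The $\psi_e$ are independent, have mean zero, and satisfy $\E\psi_e^2\le1/\zeta_e$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
c_\varnothing(\Bcal,\zeta)=\mu_\zeta(\Bcal),\qquad\sum_Ic_I(\Bcal,\zeta)^2\zeta^I\le1.
\end{equation}
The first certificate is, after an affine change of variables, the polynomial used in \cite{pt}.

\begin{lemma}[The square certificate]\label{lem:cert2}
Every decreasing family $\Acal$ has a $(2,\sigma)$-certificate.
\end{lemma}
\begin{proof}
Take $b_I=c_I(\Acal,\sigma)$. Then (C1) and (C2) follow from \eqref{eq:bessel}. Also,
\[
h(\one_A)=\E\Bigl[\one_\Acal(W)\prod_{e\in A}(1+\psi_e(W))\Bigr]=\frac{\Pp(W\in\Acal,\ A\subseteq W)}{\sigma^A}.
\]
This vanishes unless $A\in\Acal$, and in that case $A\cap R\in\Acal$ surely.
\end{proof}

The second certificate works for exponents below $2$. It combines a domination statement that is already known with Li's vanishing kernel \cite[Section 2]{li} and the duality between spread measures and fractional covers \cite[Section 6]{talagrand}.

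\begin{lemma}[A certificate for smaller exponents]\label{lem:certr}
Suppose that $\Hyp(\eta,\Lambda)$ holds. Let $0<z\le1/2$ satisfy $(4\Lambda Bz)^{k_e}\le\sigma_e$ for all $e$. Then, for $1\le r\le2$, every decreasing family $\Acal$ has an $(r,w)$-certificate with $w_e=z^{4k_e}$.
\end{lemma}
\begin{proof}
Put $q^*_e=(2z)^{k_e}$, $\beta=1-\mu_\sigma(\Acal)$ and $\varphi(A)=\Pp(A\cap R\notin\Acal)$. Apply $\Hyp(\eta,\Lambda)$ to any $q^*$-spread set $J\subseteq\Omega$. Every $e\in J$ with $G_e\le k_e$ satisfies
\[
U_e\le2\Lambda q^*_eB^{k_e}\le\sigma_e.
\]
Moreover, $\Pp(G_e>k_e)=\eta^{k_e+1}/(1-\eta)\le\eta^{k_e}$. Hence, for $R$ independent of $J$, the law of $J\cap R$ is dominated by $\mu_\sigma$, and so $\E\varphi(J)\le\beta$.

Now maximize $\sum_A\nu(A)\varphi(A)$ over $\nu\ge0$, subject to $\sum_{A\supseteq I}\nu(A)\le(q^*)^I$ for all $I\subseteq\Omega$. Adding mass at $\varnothing$ turns any feasible $\nu$ into a $q^*$-spread law, so the maximum is at most $\beta$. By linear programming duality, there are $y_I\ge0$ with
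\begin{equation}\label{eq:cover}
\varphi(A)\le\sum_{I\subseteq A}y_I\quad(A\subseteq\Omega),\qquad\sum_Iy_I(q^*)^I\le\beta.
\end{equation}

Write $k(I)=\sum_{e\in I}k_e$, and say that $W$ \emph{captures} $I$ if $k(I\cap W)\ge k(I)/2$. Put $\zeta_e=z^{2k_e}$. By a union bound over subsets of $I$, a sample of $\mu_\zeta$ captures $I$ with probability at most $2^{|I|}z^{k(I)}\le(q^*)^I$. Markov's inequality then shows that
\[
\Bcal=\Bigl\{W:\sum_{I\text{ captured by }W}y_I<\frac14\Bigr\}
\]
has $\mu_\zeta(\Bcal)\ge1-4\beta$. If $A\subseteq W_1\cup W_2$ with $W_1,W_2\in\Bcal$, then each $I\subseteq A$ is captured by $W_1$ or $W_2$. So $\varphi(A)<1/2$ by \eqref{eq:cover}.

Take $b_I=(-1)^{|I|}c_I(\Bcal,\zeta)^2$. Then $b_\varnothing=\mu_\zeta(\Bcal)^2\in[1-8\beta,1]$, which is (C1). By \eqref{eq:bessel},
\[
\sum_I|b_I|^rw^I\le\sum_I(|b_I|\zeta^I)^r\le1,
\]
which is (C2). Finally, for independent $W_1,W_2\sim\mu_\zeta$,
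\[
h(\one_A)=\E\Bigl[\one_\Bcal(W_1)\one_\Bcal(W_2)\prod_{e\in A}\bigl(1-\psi_e(W_1)\psi_e(W_2)\bigr)\Bigr].
\]
The factor at $e$ vanishes when $e\notin W_1\cup W_2$. Thus $h(\one_A)\ne0$ forces $A$ to lie in a union of two members of $\Bcal$. Then $\varphi(A)<1/2$, which proves (C3).
\end{proof}

We also need a multilinear form of the inequality of von Bahr and Esseen \cite{vbe}.

\begin{lemma}[A moment bound]\label{lem:vbe}
Let $1<r\le2$, and let $(\xi_e)_{e\in\Omega}$ be independent, bounded and of mean zero. For all real coefficients $d_I$,
\[
\E\Bigl|\sum_Id_I\xi^I\Bigr|^r\le\sum_I|d_I|^r\prod_{e\in I}2\E|\xi_e|^r.
\]
\end{lemma}
\begin{proof}
The derivative of $|x|^r$ is $(r-1)$-H\"older with constant at most $2r$. Hence
\[
|a+b|^r\le|a|^r+r|a|^{r-1}\operatorname{sgn}(a)\,b+2|b|^r.
\]
So $\E|a+b\xi_e|^r\le|a|^r+2|b|^r\E|\xi_e|^r$. Apply this to one variable at a time.
\end{proof}

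The next proposition is the main step. It \emph{promotes} most points with a positive label, meaning that their label is changed to $0$.

\begin{proposition}[Promotion]\label{prop:promotion}
Suppose that $\Hyp(\delta,\lambda)$ holds. Let $(r,\theta,\eps)$ be admissible, $0<\eta\le1/3$ and $0<\gamma\le1/2$. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $r=2$ and $128(2B)^{1-\theta}\delta^\theta\le\gamma\eta$;
\item $\Hyp(\eta,\Lambda)$ holds and $128\,\delta^\theta\eta^{1-r}\le\bigl(\gamma/(8\Lambda B^2)\bigr)^4$.
\end{enumerate}
Then $\Hyp(2\delta\eta,\kappa\lambda)$ holds, where $\kappa=(1-\eps)^{-1}(1-\gamma)^{-1}$.
\end{proposition}
\begin{proof}
Fix $N,q,J$ and an upper set $\Dcal$ of volume at least $63/64$. By Lemma~\ref{lem:amplify}, it suffices to show that the demand vector with parameters $(2\delta\eta,\kappa\lambda)$ lies in $\Dcal$ with probability at least $1/8$. Let $(J,G,U)$ be the coupling of Lemma~\ref{lem:regular} for $(\delta,\lambda)$, with thresholds $a_i(k)$. Obtain $V$ from $U$ as in \eqref{eq:noise}, using fresh randomness.

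\emph{Step 1: the certificates.}
Choose $n_0\ge1$ with $\Pp(\max_iG_i>n_0)\le1/4$, and let $\Omega=[N]\times[n_0]$. For $e=(i,k)\in\Omega$, put
\[
k_e=k,\qquad\rho_e=\frac{a_i(0)}{a_i(k)},\qquad\sigma_e=\gamma^k\rho_e.
\]
By \eqref{eq:tau} and the definition of $\tau$,
\begin{equation}\label{eq:rho}
(2B)^{-k}\le\rho_e\le1,\qquad q_i/a_i(k)\le\rho_e.
\end{equation}
For $A\subseteq\Omega$, let $\rho_i(A)$ be the least $\rho_{(i,k)}$ with $(i,k)\in A$, or $1$ if there is no such pair. For $v\in(0,1]^N$, define
\[
v_i^A=\min\Bigl\{1,\frac{\rho_i(A)\,v_i}{1-\gamma}\Bigr\},\qquad
\Acal_v=\{A\subseteq\Omega:v^A\in\Dcal\}.
\]
Each $\Acal_v$ is decreasing. If $W\sim\mu_\sigma$ is independent of $V$, then $V^W$ has independent coordinates, and for $0<x<1$,
\[
\Pp(V_i^W\le x)\le(1-\gamma)x\,\E\frac1{\rho_i(W)}\le(1-\gamma)x\Bigl(1+\sum_{k\ge1}\gamma^k\Bigr)=x.
\]
So $V^W$ is stochastically larger than a uniform vector, and
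\begin{equation}\label{eq:large}
\E\,\mu_\sigma(\Acal_V)=\Pp(V^W\in\Dcal)\ge63/64.
\end{equation}

In case (i), use Lemma~\ref{lem:cert2}. In case (ii), use Lemma~\ref{lem:certr} with $z=\gamma/(8\Lambda B^2)$, which is allowed by \eqref{eq:rho}. Either way, each $\Acal_v$ has an $(r,w)$-certificate $h_v(x)=\sum_Ib_I(v)x^I$, with $w$ independent of $v$. The hypothesis and \eqref{eq:rho} give
\begin{equation}\label{eq:w}
w_e\ge128\,\eta^{-(r-1)k_e}(\delta^{k_e}\rho_e)^\theta.
\end{equation}
We choose the same certificate for equal families, so that each $b_I$ is a step function.

\emph{Step 2: a signed sum is often nonzero.}
Let $R,R'\subseteq[N]\times\{1,2,\dots\}$ be independent of each other and of $(J,G,U,V)$. Each omits every pair $(i,k)$ independently with probability $\eta^k$. Define
\[
M=\{(i,G_i):i\in J\}\cap\Omega,\qquad
\xi_e=1-\eta^{-k_e}\one_{\{e\notin R\}},\qquad
Z=\sum_{I\subseteq M}Qb_I(U)\,\xi^I.
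\]
Then $\E\xi_e=0$ and $\E|\xi_e|^r\le2\eta^{-(r-1)k_e}$. Let $Z_0=Qb_\varnothing(U)$ be the constant term. By (C1) and \eqref{eq:large}, $1-Z_0$ is nonnegative and has mean at most $1/8$. Hence $\Pp(Z_0\le1/2)\le1/4$.

The event $\{I\subseteq M\}$ is either empty or of the form in Lemma~\ref{lem:regular}. That lemma, Proposition~\ref{prop:hyper} and \eqref{eq:rho} give
\[
\E\bigl[\one_{\{I\subseteq M\}}|Qb_I(U)|^r\bigr]\le\|b_I\|_r^r\prod_{e\in I}(2\delta^{k_e}\rho_e)^\theta.
\]
Apply Lemma~\ref{lem:vbe} conditionally on $(J,G,U)$, and then use \eqref{eq:w} and (C2):
\begin{align*}
\E|Z-Z_0|^r
&\le\sum_{I\ne\varnothing}\|b_I\|_r^r\prod_{e\in I}8\,\eta^{-(r-1)k_e}(\delta^{k_e}\rho_e)^\theta\\
&\le\frac1{16}\int\sum_{I\ne\varnothing}|b_I(v)|^rw^I\,dv\le\frac1{16}.
\end{align*}
As $r\le2$, Markov's inequality gives $\Pp(|Z-Z_0|\ge1/2)\le1/4$. Consequently,
\begin{equation}\label{eq:nonzero}
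\Pp\bigl(Z\ne0\text{ and }\max_iG_i\le n_0\bigr)\ge1/4.
\end{equation}

\emph{Step 3: the new demand vector.}
Put $G_i'=0$ if $G_i=0$ or $(i,G_i)\in R\cap R'$, and put $G_i'=G_i$ otherwise. Let $Y_i'=\tau(\kappa\lambda q_iB^{G_i'})$ for $i\in J$, and let $Y_i'=1$ for $i\notin J$. The $G_i'$ are independent of one another and of $J$, and
\[
\Pp(G_i'=k)\le2\delta^k\eta^k\le(2\delta\eta)^k\qquad(k\ge1).
\]
So $Y'$ is stochastically smaller than the demand vector with parameters $(2\delta\eta,\kappa\lambda)$. It remains to show that $\Pp(Y'\in\Dcal)\ge1/8$.

Fix an outcome of $(J,G,U,R)$ in the event \eqref{eq:nonzero}, and put $x_e=\xi_e\one_{\{e\in M\}}$. Then $Z$ is the conditional mean of $h_V(x)$. By \eqref{eq:noise}, there is $v\le U/(1-\eps)$ with $h_v(x)\ne0$. Multilinearity gives
\[
h_v(x)=\sum_{A\subseteq\Omega}h_v(\one_A)\prod_{e\in A}x_e\prod_{e\notin A}(1-x_e).
\]
Since $x_e=1$ on $M\cap R$, some $A\supseteq M\cap R$ has $h_v(\one_A)\ne0$. By (C3), and because $\Acal_v$ is decreasing, the set $M'=M\cap R\cap R'$ belongs to $\Acal_v$ with probability at least $1/2$ over $R'$.

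When this happens, $v^{M'}\in\Dcal$. For $i\in J$, the bound $G_i\le n_0$ gives $\rho_i(M')a_i(G_i)=a_i(G_i')$. Since $U_i\le a_i(G_i)$, it follows from \eqref{eq:tau} that
\[
v_i^{M'}\le\min\{1,\kappa a_i(G_i')\}\le Y_i'.
\]
For $i\notin J$, the inequality $v_i^{M'}\le Y_i'$ is trivial. Thus $Y'\in\Dcal$. Together with \eqref{eq:nonzero}, this gives $\Pp(Y'\in\Dcal)\ge1/8$.
\end{proof}

\section{Iteration and proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}[A polylogarithmic bound]\label{lem:crude}
$\Hyp(e^{-s},3Bs^{23})$ holds for all $s\ge s_0:=39\log2$.
\end{lemma}
\begin{proof}
Suppose that $\Hyp(\delta,\lambda)$ holds with $\delta\le2^{-39}$. Take
\[
r=2,\qquad\theta=3/4,\qquad\eps=31/32,\qquad\gamma=1/2,\qquad\eta=\delta^{1/4}.
\]
The triple $(r,\theta,\eps)$ is admissible, since $4^{3/4}/32+4^{-1/8}<0.09+0.85$. Condition (i) of Proposition~\ref{prop:promotion} reads $2^{73/4}\delta^{1/2}\le1$, which holds. As $2\delta^{5/4}\le\delta^{6/5}$, we obtain $\Hyp(\delta^{6/5},64\lambda)$.

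Starting from Proposition~\ref{prop:base}, this gives $\Hyp(e^{-s_0(6/5)^n},3B\cdot64^n)$ for all $n\ge0$. Choose the least $n$ with $s_0(6/5)^n\ge s$. Then $(6/5)^n\le s$, and $64<(6/5)^{23}$ gives $64^n\le s^{23}$.
\end{proof}

\begin{proposition}[The logarithmic bound]\label{prop:linear}
There are absolute constants $s_1\ge s_0$ and $C_1$ such that $\Hyp(e^{-s},C_1s)$ holds for all $s\ge s_1$.
\end{proposition}
\begin{proof}
Suppose that $\Hyp(e^{-s},\lambda)$ holds. The estimates below are valid once $s$ is at least a large absolute constant $s_1$. Put $\delta=e^{-s}$ and $\alpha=s^{-1/4}$, and take
\[
r=1+\alpha,\quad\theta=\alpha^2(1-\alpha),\quad\eps=\alpha,\quad\gamma=\alpha^2,\quad\eta=e^{-\alpha(1-2\alpha)s}.
\]
With $c=\log4$, we have
\begin{align*}
(1-\eps)(4^\theta-1)&=c\alpha^2-2c\alpha^3+O(\alpha^4),\\
\eps\bigl(1-4^{-(1-\theta)(r-1)/r}\bigr)&=c\alpha^2-(1+c/2)c\alpha^3+O(\alpha^4).
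\end{align*}
Since $c<2$, the first quantity is the smaller, which is \eqref{eq:admissible}.

As $e^{-s}\le\eta\le1/3$, Lemma~\ref{lem:crude} gives $\Hyp(\eta,\Lambda)$ with $\Lambda=3Bs^{23}$. The right side of the inequality in condition (ii) is then a constant times $s^{-94}$, whereas
\[
\delta^\theta\eta^{1-r}=e^{-\alpha^3s}=e^{-s^{1/4}}.
\]
So condition (ii) holds. Since $\alpha^2s\ge\log2$, Proposition~\ref{prop:promotion} yields $\Hyp(e^{-s'},\lambda')$, where
\[
s'=(1+\alpha-3\alpha^2)s,\qquad\lambda'=\frac{\lambda}{(1-\alpha)(1-\alpha^2)}.
\]
Writing $\alpha'=(s')^{-1/4}$, we have
\begin{equation}\label{eq:loss}
\frac{\lambda'}{s'}\le e^{6\alpha^2}\frac\lambda s,\qquad
\alpha'\le\alpha-\frac{\alpha^2}5,\qquad s+1\le s'\le2s.
\end{equation}

Iterate from $(s_1,\lambda_1)=(s_1,3Bs_1^{23})$. This gives $\Hyp(e^{-s_n},\lambda_n)$ with $s_n\to\infty$. The second inequality in \eqref{eq:loss} gives $\sum_n\alpha_n^2\le5\alpha_1\le5$. The first then gives $\lambda_n/s_n\le e^{30}\lambda_1/s_1$ for all $n$. For every $s\ge s_1$, some $s_n$ lies in $[s,2s]$. So we may take $C_1=2e^{30}\lambda_1/s_1$.
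\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $t\ge1/2$. Put $s=s_1+\log\frac1{1-t}$, $\delta=e^{-s}$ and $\lambda=C_1s$. Then $\Hyp(\delta,\lambda)$ holds, and $\lambda\le C_2\log\frac1{1-t}$ for an absolute constant $C_2$. A label is nonzero with probability $\delta/(1-\delta)\le1-t$.

Let $J\sim\nu$, and replace each $i\in[N]$ by $n\ge2\lambda$ copies. Form $J^*$ by choosing, independently and uniformly, one copy of each $i\in J$. Then $J^*$ is spread with parameter $q_i/n$ at each copy of $i$. By $\Hyp(\delta,\lambda)$, the points of $J^*$ with label $0$ can be coupled inside a product set with densities $\lambda q_i/n$.

Project both sets to $[N]$. The first becomes an independent thinning of $J$ with retention probability at least $t$. The second becomes a product set with densities $1-(1-\lambda q_i/n)^n$. Letting $n\to\infty$ in the inequality for each increasing family, we find that $T_t\nu$ is dominated by the product measure with densities
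\[
1-e^{-\lambda q_i}\le1-(1-t)^{C_2q_i}.
\]

Now let $t<1/2$. We have $T_t\nu=T_{1/2}(T_{2t}\nu)$, and $T_{2t}\nu$ is $2tq$-spread. The first case gives domination at the densities $1-2^{-2C_2tq_i}$. These are at most $1-(1-t)^{2C_2q_i}$, because $2^{-t}\ge1-t$. Thus $C=2C_2$ works for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The upper bound is Theorem~\ref{thm:main}. For the lower bounds, let $N=\lceil1/q\rceil\le2/q$, and let $J$ be a uniformly random singleton in $[N]$. This set is $q$-spread. Testing domination on the family of nonempty sets gives $t\le1-(1-p)^N$, that is, $p\ge1-(1-t)^{1/N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
We use the conditioning device of \cite[Section 3]{li}. Put $\varphi(j)=\log\Pp(j\cap X_t\in\Acal)$, which is finite because $\varnothing\in\Acal$. Fix $\rho,\eps\in(0,1)$. Let $J_1,\dots,J_n$ be independent samples of $T_\rho\nu$ on disjoint copies of $[N]$. For large $n$, the event
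\[
\sum_{a=1}^n\varphi(J_a)\le n\Bigl(\int\varphi\,d(T_\rho\nu)+\eps\Bigr)
\]
has probability at least $\rho$. Conditioned on this event, $\bigcup_aJ_a$ is $(q,\dots,q)$-spread, since $\rho^{|I|}/\rho\le1$ for nonempty $I$. Apply Theorem~\ref{thm:main} to the conditioned law and the decreasing family $\Acal^n$. This gives
\[
\mu_p(\Acal)^n\le\exp\Bigl(n\int\varphi\,d(T_\rho\nu)+n\eps\Bigr).
\]
Take logarithms, divide by $n$, and let $\eps\to0$ and $\rho\to1$.
\end{proof}

\section{Summary}

We have determined the optimal density in Talagrand's thinning problem, for all $q$ and $t$, up to an absolute constant in the exponent of \eqref{eq:main}. The constant $C$ produced by the proof is very large. In particular, \eqref{eq:fw} remains numerically better for moderate $t$, and when $Cq\ge1$ our bound is no better than the trivial choice $p=t$.

We conjecture that Theorem~\ref{thm:main} holds with $C=1$, but we have not proved this. By Corollary~\ref{cor:optimal}, it would give the exact value of $p(q,t)$ whenever $1/q$ is an integer. The theorem of Fang and Wang confirms it to first order as $t\to0$.

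\section*{Statement of AI Usage}
The proofs and the text of this note were produced by an AI model. They have not been checked by a human reader.

\end{document}
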